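# External Products of Higher Cycles via Reduction to Divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenschon and Saito proved that the external product of a higher cycle and an algebraically trivial cycle is nonzero under two conditions: the first factor is defined over an algebraically closed subfield $k$ of $\mathbb C$ and has nonzero reduced Deligne class, and the Abel–Jacobi image of the second is not defined over $k$. We give a short proof which replaces the second factor by a divisor on a family of curves. It uses no mixed Hodge modules, normal functions or abelian schemes.

## Introduction

Fix smooth projective varieties $X,Y$ over $\mathbb C$, a class $\zeta$ in Bloch's higher Chow group $\mathrm{CH}^p(X,m)$ [4] with $m>0$, and an algebraically trivial cycle $\eta\in\mathrm{CH}^q(Y)$. The rational Deligne class of $\zeta\times\eta$ is always zero. Rosenschon and Saito showed that the product can nevertheless be detected by comparing the fields of definition of its factors. They did this in [15] for $X,Y$ defined over an algebraically closed field $k\subset\mathbb C$, and in [16] for arbitrary $Y$.

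The Abel–Jacobi images of algebraically trivial cycles form an abelian variety $J^q_{\rm alg}(Y)$ inside the intermediate Jacobian $J^q(Y)$. A point of a complex abelian variety is *defined over $k$* if it lies in $B(k)$, for an abelian variety $B$ over $k$ such that $B_{\mathbb C}$ is embedded as an abelian subvariety. We give a simpler proof of the main theorem of [16]:

**0.1. Theorem** (Rosenschon–Saito). *Let $X,Y,\zeta,\eta$ be as above, and let $k\subset\mathbb C$ be algebraically closed. Suppose that*

*(a) $X$ and $\zeta$ are defined over $k$, and $\zeta$ has nonzero class in reduced $\mathbb Q$-Deligne cohomology;*

*(b) no positive multiple of $\mathrm{AJ}(\eta)\in J^q_{\rm alg}(Y)$ is defined over $k$.*

*Then $\zeta\times\eta$ is nonzero in $\mathrm{CH}^{p+q}(X\times Y,m)_{\mathbb Q}$.*

Reduced Deligne cohomology is recalled in (1.2). Condition (b) spells out the hypothesis of [16], where the Abel–Jacobi map is tensored with $\mathbb Q$. Multiples have to be mentioned, as one sees from a nonzero torsion class on an elliptic curve with $j$-invariant outside $k$. The further assumption of [16] that $Y$ is not defined over $k$ will not be needed.

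The proof in [16] spreads $J^q_{\rm alg}(Y)$ out to an abelian scheme and $\mathrm{AJ}(\eta)$ to a section of it. Admissible normal functions and Chow's trace show that this section has a nonzero class in the first cohomology of a variation of Hodge structure. Mixed Hodge modules then bound the weights of that cohomology. Later results on external products ([11], [12], §6) use higher Abel–Jacobi invariants and have different hypotheses; we know of no other proof of (0.1).

Our starting point is that none of this is needed when $\eta$ is a divisor. The class of its spread then lies in the ordinary $H^2$ of a smooth $k$-variety. The weights of this group are classical, and a divisor with zero class comes from a Picard variety over $k$. We would therefore like to turn $\eta$ into a divisor without losing its Abel–Jacobi image. To do so by algebraic correspondences is Griffiths' open problem on incidence equivalence, see [13]. We observe that a Hodge class suffices. If $\eta$ comes from a curve by a correspondence $\Gamma$, only the composite of the Hodge class with $\Gamma$ has to be algebraic. This composite has degree two, so the Lefschetz $(1,1)$ theorem applies. This is Proposition (2.3), the new step of the proof.

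Several ingredients are borrowed. Spreading out goes back to Bloch [3]. Computing the Deligne class of the spread product and concluding by weights is the strategy of [15], [16], and our (2.1) is an elementary counterpart of [16], (2.2). Reductions to curves for other questions on algebraically trivial cycles appear in [1], [6]. The extension of an invariant Hodge class to a total space is a device familiar from Deligne's Principle B [8] and from André's work [2].

Sect. 1 collects the standard results that we use, and Sect. 2 contains the proof of (0.1). The examples of higher cycles in Sects. 3 and 4 of [16] are independent of the main theorem and are not discussed here.

## 1. Preliminaries

Varieties are quasi-projective and connected. For a variety $V$ over $k$ or $\mathbb C$ we write $H^j(V)=H^j(V(\mathbb C),\mathbb Q)$. The cohomology class of a cycle or line bundle $z$ is denoted by $[z]$.

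**1.1. Mixed Hodge structures.** For a mixed $\mathbb Q$-Hodge structure $M$, let $F^0_{\mathbb Q}M$ and $J(M)$ be the kernel and cokernel of $M\to M_{\mathbb C}/F^0M_{\mathbb C}$. Morphisms are strict for $F$. So by the snake lemma, a short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence

$$0\to F^0_{\mathbb Q}M'\to F^0_{\mathbb Q}M\to F^0_{\mathbb Q}M''\to J(M')\to J(M)\to J(M'')\to0.\tag{1.1.1}$$

If $M$ is pure of negative weight, then $F^0_{\mathbb Q}M\subset F^0\cap\overline{F^0}=0$. A *Hodge class* in $M$ is the image of $1$ under a morphism $\mathbb Q\to M$.

For smooth varieties, pull-backs, cup products and proper push-forwards are morphisms of mixed Hodge structures, with the usual Tate twists [14]. Let $U$ be a smooth complex variety with a smooth projective compactification $\overline U$. We use two results of Deligne ([7], 3.2.15, 3.2.17 and 4.1.1):

(i) The Hodge types $(s,t)$ occurring in $H^j(U)$ satisfy $s,t\le j$, and the image of $H^j(\overline U)\to H^j(U)$ is $W_jH^j(U)$.

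(ii) If $U\to S$ is smooth projective and $S$ is smooth, the image of $H^j(\overline U)$ in the cohomology of a fiber is the subspace of monodromy invariants.

In a polarized Hodge structure, the orthogonal of a Hodge substructure is a complementary Hodge substructure. Hence a Hodge class in the image of a morphism with source $H^{2r}(\overline U)(r)$ is the image of a Hodge class.

**1.2. Cycle maps.** For a smooth complex variety $V$, Deligne–Beilinson cohomology [9] fits into an exact sequence

$$0\to J(H^{j-1}(V)(r))\xrightarrow{\ \iota\ }H^j_{\mathcal D}(V,\mathbb Q(r))\xrightarrow{\ \epsilon\ }F^0_{\mathbb Q}(H^j(V)(r))\to0.$$

By the definition of the product on the cone complex ([9], §3), the external product satisfies $\iota(x)\times y=\pm\iota(x\otimes\epsilon(y))$. The cycle map $cl:\mathrm{CH}^r(V,m)_{\mathbb Q}\to H_{\mathcal D}^{2r-m}(V,\mathbb Q(r))$ respects external products, and $\epsilon(cl(z))=[z]$ for a usual cycle $z$, see [5], [18].

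For $\zeta\in\mathrm{CH}^p(X,m)$ with $X$ projective and $m>0$, the last term of the sequence vanishes by weights. So $cl(\zeta)$ belongs to $J(H^{2p-m-1}(X)(p))$. Put

$$H=\begin{cases}H^{2p-m-1}(X)(p)&\text{if }m>1,\\ H^{2p-2}(X)(p)/\mathrm{Hdg}^{p-1}(X)(1)&\text{if }m=1,\end{cases}$$

where $\mathrm{Hdg}^{p-1}(X)$ is the space of Hodge classes in $H^{2p-2}(X)(p-1)$. Then $H$ is pure of weight $-m-1$. If $m=1$, the last assertion of (1.1) gives $F^0_{\mathbb Q}(H(-1))=0$.

The *reduced Deligne cohomology* is $J(H)$. This agrees with the definition in [16], by (1.1.1) and $J(\mathbb Q(1))=\mathbb C^*\otimes\mathbb Q$. Let $\xi\in J(H)$ be the image of $cl(\zeta)$. For $z\in\mathrm{CH}^q(V)$, the product formula, the injectivity of $\iota$ and the Künneth projection give

$$\zeta\times z=0\ \text{ in }\mathrm{CH}^{p+q}(X\times V,m)_{\mathbb Q}\quad\Longrightarrow\quad\xi\otimes[z]=0\ \text{ in }J(H\otimes H^{2q}(V)(q)).\tag{1.2.1}$$

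Finally, $J^q(Y)_{\mathbb Q}=J(H^{2q-1}(Y)(q))$, and the Abel–Jacobi map commutes with the action of algebraic correspondences, see [17], Ch. 12.

**1.3. Lemma.** *Let $U$ be a smooth $k$-variety, and $\overline U$ a smooth projective compactification over $k$.*

*(i) Every Hodge class in $H^2(U)(1)$ is the class of an element of $\mathrm{Pic}(U)_{\mathbb Q}$.*

*(ii) If $L\in\mathrm{Pic}(U)_{\mathbb Q}$ and $[L]=0$, then a positive multiple of $L$ is the restriction of a $k$-point of the Picard variety $\mathrm{Pic}^0(\overline U)$.*

*Proof.* (i) By (1.1) the class lifts to a Hodge class on $\overline U_{\mathbb C}$. By the Lefschetz $(1,1)$ theorem, a positive multiple of the lift is the class of a line bundle. This class depends only on the component of the Picard scheme containing the bundle. Every component has a $k$-point, since $k$ is algebraically closed.

(ii) Extend $L$ to $\overline L\in\mathrm{Pic}(\overline U)_{\mathbb Q}$. The kernel of $H^2(\overline U)(1)\to H^2(U)(1)$ is spanned by the divisorial components of $\overline U\setminus U$, and these are defined over $k$. Subtracting a combination of them, we may assume $[\overline L]=0$. A positive multiple of $\overline L$ is then represented by a line bundle on $\overline U$ with zero integral Chern class, that is, by a $k$-point of $\mathrm{Pic}^0(\overline U)$. ∎

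The next lemma is a form of Chow's rigidity theorem. We recall the usual argument, as in [1], §2.

**1.4. Lemma.** *Let $A$ be an abelian variety over $k$, and $u:A_{\mathbb C}\to A'$ a homomorphism of complex abelian varieties. Then every point of $u(A(k))$ is defined over $k$.*

*Proof.* Torsion points are Zariski dense in every closed subgroup of $A_{\mathbb C}$, and they all lie in $A(k)$. Hence $\operatorname{Ker}u=G_{\mathbb C}$ for a closed subgroup $G$ of $A$. So $u$ embeds $(A/G)_{\mathbb C}$ in $A'$, and $u(A(k))\subset(A/G)(k)$. ∎

## 2. Proof of Main Theorem

**2.1. Proposition.** *Let $H$ be as in (1.2), let $U$ be a smooth complex variety, and let $e\in H^2(U)(1)$ be a nonzero Hodge class. Then the map*

$$J(H)\to J(H\otimes H^2(U)(1)),\qquad x\mapsto x\otimes e,$$

*is injective.*

*Proof.* Put $M=H^2(U)(1)/\mathbb Qe$. By (1.1.1) it suffices to prove $F^0_{\mathbb Q}(H\otimes M)=0$. By left exactness we may replace $M$ with each $\mathrm{Gr}^W_iM$. According to (1.1)(i), this is zero for $i>2$, and is a sum of copies of $\mathbb Q(-1)$ for $i=2$. So a nonzero $H\otimes\mathrm{Gr}^W_iM$ has negative weight $i-m-1$, unless $m=1$ and $i=2$. In that case it is a sum of copies of $H(-1)$, and $F^0_{\mathbb Q}(H(-1))=0$. ∎

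**2.2. Spreading out.** Since $\eta$ is algebraically trivial, there are a smooth projective complex curve $C$, points $a,b\in C$ and a cycle $\Gamma\in\mathrm{CH}^q(C\times Y)$ with

$$\eta=\Gamma_*(a-b),$$

see [10], 10.3. These data are defined over a field $K\subset\mathbb C$ finitely generated over $k$. Over a suitable smooth affine $k$-variety $S$ with function field $K$, they extend to smooth projective morphisms $\tilde Y\to S$ and $\tilde C\to S$ with connected fibers, sections $\tilde a,\tilde b:S\to\tilde C$, and a cycle $\tilde\Gamma$ on $\tilde C\times_S\tilde Y$ with components flat over $S$. The inclusion $K\subset\mathbb C$ defines a point $s\in S(\mathbb C)$, and the fibers over $s$ are the original data.

For an $S$-morphism $g$, we write $g^*$ also for the pull-back by $g\times_S\mathrm{id}$. Set

$$\tilde\eta=\tilde a^*\tilde\Gamma-\tilde b^*\tilde\Gamma\in\mathrm{CH}^q(\tilde Y).$$

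Note that $\tilde C$ is a $k$-variety, so the elements of $\mathrm{Pic}(\tilde C)$ are defined over $k$.

**2.3. Proposition.** *For any model as in (2.2), there exist a morphism of mixed Hodge structures $\Phi:H^{2q}(\tilde Y)(q)\to H^2(\tilde C)(1)$ and an element $L\in\mathrm{Pic}(\tilde C)_{\mathbb Q}$, of degree zero on $C$, such that*

$$[L]=\Phi[\tilde\eta],\qquad\mathrm{AJ}(\Gamma_*(L|_C))=\mathrm{AJ}(\eta)\ \text{ in }J^q(Y)_{\mathbb Q}.\tag{2.3.1}$$

*Proof.* We first work on the fiber over $s$. The morphism of Hodge structures

$$\gamma=\Gamma_*:H^1(C)(1)\to H^{2q-1}(Y)(q)$$

commutes with the monodromy action of $\pi_1(S(\mathbb C),s)$, because $\Gamma$ is the restriction of $\tilde\Gamma$. Relatively ample line bundles give monodromy invariant polarizations of both sides, through the Lefschetz decomposition. Define $\rho:H^{2q-1}(Y)(q)\to H^1(C)(1)$ to be zero on $(\operatorname{Im}\gamma)^\perp$, and on $\operatorname{Im}\gamma$ to be the inverse of $\gamma:(\operatorname{Ker}\gamma)^\perp\to\operatorname{Im}\gamma$. Then $\rho$ is a morphism of Hodge structures, commutes with monodromy, and satisfies

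$$\gamma\rho\gamma=\gamma.\tag{2.3.2}$$

Put $r=\dim Y-q+1$. By Poincaré duality and the Künneth formula, $\rho$ is the action of a monodromy invariant Hodge class in $H^{2r}(Y\times C)(r)$, which we also call $\rho$. By (1.1)(ii) and the last assertion of (1.1), this class extends to a Hodge class on a smooth projective compactification of $(\tilde Y\times_S\tilde C)_{\mathbb C}$. Let $\tilde\rho\in H^{2r}(\tilde Y\times_S\tilde C)(r)$ be the restriction of the extension.

For any smooth complex variety $T$ with a morphism to $S_{\mathbb C}$, define

$$\Phi_T:H^{2q}(T\times_S\tilde Y)(q)\to H^2(T\times_S\tilde C)(1),\qquad\Phi_T(x)=pr_{13*}(pr_{12}^*x\cup pr_{23}^*\tilde\rho),$$

where the $pr_{ij}$ are the projections of $T\times_S\tilde Y\times_S\tilde C$. This is a morphism of mixed Hodge structures. Since $pr_{13}$ is smooth and projective, $pr_{13*}$ is integration along the fibers and commutes with base change. Thus

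$$g^*\Phi_T=\Phi_{T'}\,g^*\quad\text{for every }g:T'\to T\text{ over }S_{\mathbb C}.\tag{2.3.3}$$

Take $T=\tilde C_{\mathbb C}$. Then $\Phi_T[\tilde\Gamma]$ is a Hodge class of degree two on the smooth $k$-variety $\tilde C\times_S\tilde C$. By (1.3)(i) it equals $[D]$ for some $D\in\mathrm{Pic}(\tilde C\times_S\tilde C)_{\mathbb Q}$. We set

$$\Phi=\Phi_{S_{\mathbb C}},\qquad L=\tilde a^*D-\tilde b^*D.$$

Applying (2.3.3) to $\tilde a$ and $\tilde b$ gives $[L]=\Phi[\tilde\eta]$.

Now apply (2.3.3) to the inclusion of the fiber $C$ in $\tilde C_{\mathbb C}$. It shows that the restriction $D_s$ of $D$ to $C\times C$ has class $\Phi_C[\Gamma]$. By its defining formula, this class is the composite correspondence $\rho\circ[\Gamma]$. So $D_s$ acts on $H^1(C)(1)$ as $\rho\gamma$. The divisor $L|_C=D_{s*}(a-b)$ has degree zero, and (2.3.2) gives

$$\mathrm{AJ}(\Gamma_*(L|_C))=J(\gamma\rho\gamma)\,\mathrm{AJ}(a-b)=J(\gamma)\,\mathrm{AJ}(a-b)=\mathrm{AJ}(\eta).\qquad∎$$

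**2.4. Proof of Theorem (0.1).** Assume (a), and suppose that $\zeta\times\eta=0$ with rational coefficients. We show that (b) fails.

Let $X_k,\zeta_k$ be models of $X,\zeta$ over $k$. The cycle $\zeta\times\eta$ is the boundary of a chain in Bloch's complex, which involves finitely many subvarieties of $X\times Y\times\Delta^{m+1}$. Enlarge the field $K$ of (2.2) so that these are defined over $K$. After shrinking $S$, the closure of the chain over $S$ meets the faces properly and has boundary $\zeta_k\times\tilde\eta$, since both assertions hold over the generic point. Extending scalars from $k$ to $\mathbb C$, we get $\zeta\times\tilde\eta_{\mathbb C}=0$ in $\mathrm{CH}^{p+q}(X\times\tilde Y_{\mathbb C},m)_{\mathbb Q}$. Hence $\xi\otimes[\tilde\eta]=0$ by (1.2.1).

Take $\Phi$ and $L$ from (2.3) for this model. Applying $J(\mathrm{id}_H\otimes\Phi)$, we obtain

$$\xi\otimes[L]=0\quad\text{in }J(H\otimes H^2(\tilde C)(1)).$$

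Since $\xi\ne0$, (2.1) forces $[L]=0$.

Let $A$ be the Picard variety of a smooth projective compactification of $\tilde C$ over $k$. By (1.3)(ii) there is an integer $N>0$ such that $NL$ is the restriction of a point $P\in A(k)$. Restriction of line bundles to $C$, followed by $\Gamma_*$, defines a homomorphism of complex abelian varieties

$$u:A_{\mathbb C}\to\mathrm{Pic}^0(C)\to J^q_{\rm alg}(Y).$$

By (2.3.1), the point $u(P)-N\,\mathrm{AJ}(\eta)$ is torsion. So a positive multiple of $\mathrm{AJ}(\eta)$ lies in $u(A(k))$, and is defined over $k$ by (1.4). This contradicts (b). ∎
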